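\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbf{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\op}{o_{\mathbf{P}}}
\newcommand{\Op}{O_{\mathbf{P}}}
\newcommand{\tOp}{\tilde{O}_{\mathbf{P}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Sharp Smoothness Thresholds for Inference on Weighted Average Derivatives of Nonparametric Quantile IV Regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how smooth a nonparametric quantile instrumental variables (NPQIV) function has to be for standard inference on its weighted average derivative (WAD). Let $s$ be the Sobolev smoothness of the function and $a$ the degree of ill-posedness. We first show that a finite efficiency bound does not make the WAD root-$n$ estimable: no estimator is uniformly root-$n$ consistent when $s<a+1/4$, and under severe ill-posedness the error can be logarithmic. We then construct a bias-corrected sieve generalized empirical likelihood (GEL) procedure for every $s>a+1/4$. The studentized estimator is asymptotically standard normal and the GEL ratio is asymptotically chi-square, uniformly over the model and for singular as well as non-singular information. The efficiency bound is attained whenever it is finite. The quantile function need not be estimable at the rate $n^{-1/4}$, and $a$ need not be known. These results use two bounded derivatives of the density in the outcome. With only one, we show that the threshold is $a+1/2$.

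\medskip
\noindent\emph{JEL Classification:} C12; C14; C26

\medskip
\noindent\emph{Keywords:} Nonparametric quantile instrumental variables; Weighted average derivatives; Higher-order bias correction; Minimax lower bounds; Chi-square inference.
\end{abstract}

\section{Introduction}

Quantile regression, introduced by \cite{KB78}, is a standard way to describe how a regressor shifts different parts of an outcome distribution. When the regression function is left nonparametric, its weighted average derivative (WAD) takes the place of the slope coefficient.

With an endogenous regressor $W$ and an instrument $X$, the corresponding model is the nonparametric quantile IV (NPQIV) regression $E[1\{Y\le h_0(W)\}-\tau\mid X]=0$ of \cite{CH05} and \cite{CIN07}. Recovering $h_0$ is a nonlinear ill-posed problem. See \cite{HL07} and \cite{CP12} for rates of convergence, and \cite{CCLN14} for identification.

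In this paper we study inference on the WAD $\theta_0=E[\mu(W)h_0'(W)]$. Our starting point is \cite{CPP19}, henceforth CPP. They derive the efficiency bound for $\theta_0$. They also prove that a penalized sieve generalized empirical likelihood (GEL) estimator is asymptotically normal and that its likelihood ratio is asymptotically chi-square, whether the bound is finite or infinite. \cite{CP15} and, for expectation functionals and nonlinear sieves, \cite{CLW23} obtain such limits for minimum distance criteria. All three papers expand the moment condition to first order and impose conditions that make the remainder negligible. In NPQIV the remainder is in general quadratic in the \emph{strong} norm error of the estimated function. CPP require this error to be $o(n^{-1/4}J^{-1/2})$, where $J\to\infty$ is the number of moments, and they exclude severe ill-posedness. To our knowledge it has been open which of these restrictions belong to the problem and which to the method.

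We first prove lower bounds. Let $h_0$ have Sobolev smoothness $s$, and let the singular values of the linearized operator decay like $k^{-a}$. We show that no estimator of $\theta_0$ converges uniformly faster than $n^{-4s/(4s+4a+1)}$, even over distributions whose efficiency bounds are uniformly bounded. This rate is slower than $n^{-1/2}$ when $s<a+1/4$. If only one derivative of the density in $y$ is bounded, as in CPP, root-$n$ estimation already fails for $s<a+1/2$. Under severe ill-posedness the lower bound is logarithmic.

We then show that the conclusions of CPP's main theorems can be obtained all the way down to these thresholds: for $s>a+1/2$ with one bounded derivative, and for $s>a+1/4$ with two. On this scale CPP's rate conditions call for at least $s>a+2$ (Remark \ref{rem:compare}). Our limits are uniform over a class defined by primitive conditions, they give local power, and the estimator attains the efficiency bound when the bound is finite. For $a+1/4<s<a+1/2$ the usual optimal rate for $h_0$, $n^{-s/(2s+2a+1)}$, is slower than $n^{-1/4}$, and the remainder cannot be ignored. The main step is to show that the whole remainder, a vector of growing dimension, can be estimated with error $\op(n^{-1/2})$. We do so by a fixed-point iteration run on independent subsamples. The resulting estimator differs from CPP's, and our results say nothing new about theirs.

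Our arguments build on the theory of nonlinear functionals. The number $1/4$ is the elbow found for quadratic functionals by \cite{BR88}. Its analogue in linear inverse problems is in \cite{BM11} and, for mean IV regression, in \cite{CC18} and \cite{BC21}. In those papers the model is linear and the functional is a known quadratic. Here the functional is linear, and the curvature comes from an unknown operator. That finite information bounds can be unattainable was observed by \cite{RB90}. Our lower bounds use the mixture method of \cite{BM95} and the moment matching of \cite{LNS99}. The estimator uses an orthogonal score with sample splitting, as in \cite{CCD18}, and inserts it in an empirical likelihood, as in \cite{BEV20}. We take the truncation of a quadratic form along a hyperbola from \cite{RLTV08}.

Among recent papers, \cite{CK26} and \cite{ZLZ26} develop higher-order corrections for smooth functionals in Banach spaces and for treatment effect parameters, including quantile effects. \cite{GR26} study failures of locally uniform inference in linear ill-posed problems. \cite{NP21} and \cite{LCH26} study linear functionals in nonlinear PDE inverse problems, where slow rates are tied to the failure of a range condition. In Theorem \ref{thm:lower} below the range condition holds uniformly.

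Section \ref{sec:model} states the model. Section \ref{sec:bounds} gives the lower bounds. Section \ref{sec:est} defines the estimator, Section \ref{sec:rates} gives rates for its components, and Section \ref{sec:ADT} contains the distribution theory. Section \ref{sec:concl} lists what remains open. Proofs are in the Appendix.

\section{Preliminaries and Notation}\label{sec:model}

We observe an i.i.d.\ sample of size $n$ of $Z=(Y,W,X)\in\mathbb{R}\times[0,1]^2$, with law $\PP$ and Lebesgue density $p(y,w,x)$.

\textbf{Notation.} We write $\|\cdot\|$ for the norm of $L^2=L^2[0,1]$, for the Euclidean norm, and for the induced operator norms. Let $(\varphi_k)_{k\ge1}$ be the orthonormal wavelet basis of \cite{CDV93}, ordered by resolution level, with the coarsest level rotated so that $\varphi_1=1$. The wavelets are $C^{\bar s}$ for an integer $\bar s$ larger than the smoothness $s$ below. For $t\in\mathbb R$ put $\|f\|_t^2=\sum_kk^{2t}\langle f,\varphi_k\rangle^2$. For $0\le t<\bar s$ this norm is equivalent to the Sobolev norm of order $t$. In particular $\|f'\|\precsim\|f\|_1$, $\|f\|_\infty^2\precsim\|f\|\|f\|_1$, $\|f'\|_\infty\precsim\|f\|_t$ for $t>3/2$, and $\|fg\|_t\precsim\|f\|_t\|g\|_t$ for $1/2<t<\bar s$. By H\"older's inequality $\log\|f\|_t$ is convex in $t$; we call this interpolation.

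Let $\varphi^K=(\varphi_1,\dots,\varphi_K)^\top$, which satisfies $\sup_w\|\varphi^K(w)\|^2\precsim K$. Let $\HH_K$ be its span and $\Pi_K$ the projection on $\HH_K$. We identify elements of $\HH_K$ with their coefficient vectors. The instruments are $q^J=(q_1,\dots,q_J)^\top$, where $(q_j)$ is any orthonormal basis of $L^2$ with $\sup_x\|q^J(x)\|^2\precsim J$. We put $[g]_J=\int q^Jg$.

The symbols $\precsim$ and $\asymp$ hide constants that do not depend on $n$, on the sieve dimensions or on $\PP$. We write $x_n\ll y_n$ if $x_n/y_n=O(n^{-\delta})$ for \emph{some} $\delta>0$. We write $\tOp(y_n)$ for a term that is $\Op(n^\delta y_n)$ for \emph{every} $\delta>0$.

\subsection{The model and the class of distributions}

Fix $\tau\in(0,1)$ and a bounded weight $\mu$. Let $\rho(Z,h)=1\{Y\le h(W)\}-\tau$ and $L[f]=E[\mu(W)f'(W)]$. The model is
\begin{equation}\label{eq:model}
E[\rho(Z,h_0)\mid X]=0,\qquad \theta_0=L[h_0].
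\end{equation}
Write $\rho_0=\rho(Z,h_0)$, $L_k=L[\varphi_k]$ and $L^K=(L_1,\dots,L_K)^\top$. The moment function and its derivative are
\[
m(h)(x)=E[\rho(Z,h)\mid X=x]\,p_X(x),\qquad \TT_h[f](x)=\int p(h(w),w,x)f(w)\,dw,
\]
and $\TT=\TT_{h_0}$. Thus $[m(h)]_J=E[q^J(X)\rho(Z,h)]$.

Fix constants $s>a\ge3/2$, $B>0$, $C_0>1$, $r\in\{1,2\}$, an integer $\bar c\ge1$ and a sequence $\iota_J\downarrow0$. Let $\HH=\{h:\|h\|_s\le B\}$. A sieve of dimension $K$ is always paired with $J=\bar cK$ instruments.

\begin{assumption}\label{a:id}
Model (\ref{eq:model}) holds with $h_0\in\HH$. For all $J\geq 1$ and $h\in\HH$, $\|[m(h)]_J\|\le1/J$ implies $\|h-h_0\|\le\iota_J$.
\end{assumption}

\begin{assumption}\label{a:dens}
$p_W\le C_0$ and $C_0^{-1}\le p_X\le C_0$. The density $p$ is $r$ times continuously differentiable in $y$, and $|\partial_y^ip|\le C_0$ for $0\le i\le r$.
\end{assumption}

The set $\HH$ is compact in $L^2$ and $m$ is continuous. For a single law, Assumption \ref{a:id} therefore holds with some $(\iota_J)$ if and only if $h_0$ is the only solution in $\HH$. The sequence only serves to make identification uniform. The case $r=1$ of Assumption \ref{a:dens} corresponds to the smoothness in $y$ assumed by CPP.

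\begin{assumption}\label{a:link}
$\|\TT f\|\le C_0\|f\|_{-a}$ for all $f\in L^2$, and $\|[\TT f]_{\bar cK}\|\ge C_0^{-1}\|f\|_{-a}$ for all $K$ and $f\in\HH_K$.
\end{assumption}

This is the usual link condition for a mildly ill-posed problem, together with relevance of the instrument sieve; see \cite{BCK07} and \cite{CR11}. The restriction $a\ge3/2$ is automatic if $p$ is continuously differentiable on $\mathbb R\times[0,1]^2$, as in CPP.\footnote{The kernel of $\TT$ is then Lipschitz in $x$, so $\TT$ has rank $k$ approximations with squared Hilbert--Schmidt error $O(k^{-2})$. Under Assumption \ref{a:link} this error is at least a multiple of $\sum_{l>k}l^{-2a}$.}

\begin{assumption}\label{a:fun}
(i) $\Var(\mu(W)h_0'(W)-\lambda(X)\rho_0)\ge C_0^{-1}$ for all $\lambda\in L^2$. (ii) For all $K$,
\[
\sum_{k>K}k^{-2s}L_k^2\le C_0K^{-2(s+a)}\Big(1+\sum_{k\le K}k^{2a}L_k^2\Big).
\]
\end{assumption}

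Part (i) says that the two moment conditions are not collinear. Part (ii) replaces the undersmoothing condition of CPP and involves only $\mu$ and $p_W$. It holds for large $C_0$ whenever $\sum_kk^{2a}L_k^2<\infty$, which by Lemma \ref{lem:sigma} is the case of a finite efficiency bound. It also holds when $\sum_{2^i\le k<2^{i+1}}L_k^2\asymp2^{-2i\gamma}$ with $-s<\gamma\le a$, and then the bound is infinite.

Let $\mathcal P_r$ be the set of laws that satisfy Assumptions \ref{a:id}--\ref{a:fun}. Unless we say otherwise, limits are taken along an arbitrary sequence of laws in $\mathcal P_r$, so they are uniform over $\mathcal P_r$.

\section{Efficiency Bound and Minimax Bounds for $\theta_0$}\label{sec:bounds}

The efficiency bound of \cite{AC12} and CPP (Theorem 3.1) can be written as
\[
V_0=\inf\big\{\Var(\mu(W)h_0'(W)-\lambda(X)\rho_0):\ \lambda\in L^2,\ \langle\lambda,\TT\varphi_k\rangle=L_k\text{ for all }k\big\},
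\]
with $\inf\emptyset=\infty$.\footnote{Solving the minimization gives the two-term expression in CPP, with the second term weighted by $E[\rho_0^2\mid X]=\tau(1-\tau)$. Our proofs use only the form displayed here.} Let $T_K$ be the $J\times K$ matrix with columns $[\TT\varphi_k]_J$. Let $\lambda_K\in\mathbb R^J$ minimize $\Var(\mu(W)h_0'(W)-\lambda^\top q^J(X)\rho_0)$ subject to $T_K^\top\lambda=L^K$, and put
\[
\psi_K(Z)=\mu(W)h_0'(W)-\theta_0-\lambda_K^\top q^J(X)\rho_0,\qquad\sigma_K^2=E[\psi_K(Z)^2].
\]
The number $\sigma_K$ is the norm of CPP's sieve Riesz representer, evaluated at $h_0$.

\begin{lemma}\label{lem:sigma}
On $\mathcal P_r$, $\sigma_K\asymp1+\|\lambda_K\|\asymp1+(\sum_{k\le K}k^{2a}L_k^2)^{1/2}$. For each fixed law in $\mathcal P_r$, $\sigma_K^2\to V_0\in(0,\infty]$.
\end{lemma}

\begin{proof}See Appendix \ref{app:bounds}.\end{proof}

The next result shows that $V_0$ can be a poor guide to what is attainable. The infimum in it is over all estimators.

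\begin{theorem}\label{thm:lower}
Let $q_k=\varphi_k$, and let $\mu\in C^\infty[0,1]$ be nonzero with $\mu(0)=\mu(1)=0$. For any $s>a\ge3/2$, $B$ and $\bar c$, there are $C_0$, $(\iota_J)$ and $\bar V<\infty$ such that the classes $\mathcal P_r^{\circ}=\{\PP\in\mathcal P_r:V_0\le\bar V\}$ have the following properties.
\begin{enumerate}
\item For $\gamma=4s/(4s+4a+1)$ and some $c>0$,
\[
\liminf_{n\to\infty}\ \inf_{\tilde\theta}\ \sup_{\PP\in\mathcal P_2^{\circ}}\PP\big(|\tilde\theta-\theta_0|\ge cn^{-\gamma}\big)\ge1/3.
\]
\item With $\mathcal P_1^\circ$ in place of $\mathcal P_2^\circ$, the same holds for every $\gamma>2s/(2s+2a+1)$.
\item If $s\le a+1/4$ and $K\ge n^{1/(2s+2a)}$, no estimator satisfies $\tilde\theta-\theta_0=n^{-1}\sum_{i=1}^n\psi_K(Z_i)+\op(n^{-1/2})$ uniformly over $\mathcal P_2^\circ$.
\end{enumerate}
\end{theorem}

\begin{proof}See Appendix \ref{app:bounds}.\end{proof}

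Uniform root-$n$ estimation is thus impossible if $r=2$ and $s<a+1/4$, or if $r=1$ and $s<a+1/2$. So is a uniformly valid 95\% confidence set of length $\Op(n^{-1/2})$, since any point of it would be a root-$n$ estimator. In parts 1 and 3 the densities that we construct have bounded $y$-derivatives of every order, so taking $r>2$ would not help. The law of $(W,X)$ is the same throughout the construction and may be treated as known.

The same construction shows that there is a real obstruction in the severely ill-posed case.

\begin{proposition}\label{prop:severe}
Let $q_k=\varphi_k$, $\mu(w)=w(1-w)$, $s>3/2$ and $\varsigma>0$. There are laws $\PP_*$ and $(\PP_n)$ that satisfy Assumptions \ref{a:id}, \ref{a:dens} (with $r=2$) and \ref{a:fun}(i) with common constants, and whose operators $\TT$ have singular values of order $\exp(-k^\varsigma)$, such that
\[
V_0(\PP_*)<\infty,\qquad\|\PP_n^{\otimes n}-\PP_*^{\otimes n}\|_{TV}\to0,\qquad|\theta_0(\PP_n)-\theta_0(\PP_*)|\asymp(\log n)^{-2s/\varsigma}.
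\]
\end{proposition}

\begin{proof}See Appendix \ref{app:bounds}.\end{proof}

\section{The Bias-Corrected Sieve GEL Estimator}\label{sec:est}

The procedure depends on a working value $a_n$ for $a$ and on a fixed number $D\ge0$ of correction steps.

\begin{assumption}\label{a:tune}
(i) $a_n\to a$ and $(a-a_n)\log n\to\infty$. (ii) $s-a>\frac14+\frac1{4(D+1)}$, and $D=0$ if $r=1$.
\end{assumption}

Part (i) amounts to slight undersmoothing. Part (ii) can be met exactly when $s>a+1/2$ if $r=1$, and exactly when $s>a+1/4$ if $r=2$. One step suffices for $s>a+3/8$. Corollary \ref{cor:adapt} gives data-driven choices. Put
\[
K_0=\lceil n^{1/(2s+2a_n+1)}\rceil,\quad K=\lceil n^{1/(2s+2a_n)}\rceil,\quad N=n^{4/(4s+4a_n+1)},\quad\varepsilon=K_0^{-s},\quad b=K_0^{-1/4},
\]
and $J=\bar cK$. Set aside $2^{D+1}$ disjoint folds of size $n_0=\lfloor n/\log n\rfloor$. The other observations form the main sample $I$, and $|I|/n\to1$. We write $\hat E_1$, $\hat E_2$ and $\hat E_I$ for averages over the first fold, the second fold and $I$.

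\textbf{Pilot.} Let $\hat h_k$ minimize $\|\hat E_1[q^{\bar ck}(X)\rho(Z,h)]\|$ over $\HH\cap\HH_k$. The pilot is $\hat h=\hat h_{K_0}$.

\textbf{Derivatives and weights.} Let $\hat U=Y-\hat h(W)$. For $f,g\in\HH_K$ define
\begin{align*}
\hat T&=(2\varepsilon)^{-1}\hat E_2\big[q^J(X)\varphi^K(W)^\top1\{|\hat U|\le\varepsilon\}\big],\\
\hat Q(f,g)&=(2b^2)^{-1}\hat E_2\big[q^J(X)f(W)g(W)\,\mathrm{sign}(\hat U)1\{|\hat U|\le b\}\big].
\end{align*}
These estimate the first derivative of $[m]_J$ and half of its second derivative. Let $\hat T^+=(\hat T^\top\hat T)^{-1}\hat T^\top$, and
\[
\hat L=\hat E_2[\mu\,(\varphi^K)'],\qquad\hat G=\tau(1-\tau)\hat E_2[q^Jq^{J\top}],\qquad\hat c=\hat E_2[\mu\hat h'\rho(Z,\hat h)q^J].
\]
Let $\hat\lambda$ minimize $\lambda^\top\hat G\lambda-2\lambda^\top\hat c$ subject to $\hat T^\top\lambda=\hat L$. The matrices $\hat G$ and $\hat T^\top\hat T$ are invertible with probability approaching one (wpa1), and the definitions off that event are immaterial.

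\textbf{Remainder.} Let $P_i$ be the projection on the span of $\{\varphi_k:2^i\le k<2^{i+1},\ k\le K\}$, and let
\[
\hat Q_N(f,g)=\sum_{i,j\ge0:\ 2^{i+j}\le N}\hat Q(P_if,P_jg).
\]
Set $\hat R_0=0\in\mathbb R^J$ and define recursively
\begin{equation}\label{eq:rec}
\hat R_{d+1}=\hat Q_N(\xi^{(1)},\xi^{(2)}),\qquad\xi^{(i)}=-\hat T^+\big(\hat m^{(i)}+\hat R_d^{(i)}\big).
\end{equation}
Here $\hat m^{(1)},\hat m^{(2)}$ are averages of $q^J(X)\rho(Z,\hat h)$ over one fold each, and $\hat R_d^{(1)},\hat R_d^{(2)}$ are two copies of $\hat R_d$. These four objects share $\hat h$, $\hat T$ and $\hat Q$, and otherwise use disjoint sets of new folds. Thus $\hat R_D$ uses the remaining $2^{D+1}-2$ folds.

\textbf{Estimator and test statistic.} The corrected score is
\[
\hat\psi(Z)=\mu(W)\hat h'(W)-\hat\lambda^\top\{q^J(X)\rho(Z,\hat h)+\hat R_D\}.
\]
Let $\varrho$ be concave and $C^2$ on an open interval $\mathcal S\ni0$, with $\varrho'(0)=\varrho''(0)=-1$. Define
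\[
\hat\theta=\hat E_I[\hat\psi],\qquad\hat\sigma^2=\hat E_I[(\hat\psi-\hat\theta)^2],\qquad\hat{\mathcal L}(\nu)=2\sup_t\sum_{i\in I}\big\{\varrho\big(t(\hat\psi(Z_i)-\nu)\big)-\varrho(0)\big\},
\]
where $t$ ranges over the values for which all arguments lie in $\mathcal S$. By Jensen's inequality $\hat{\mathcal L}(\hat\theta)=0$. So $\hat\theta$ is the GEL estimator for the corrected moment, and $\hat{\mathcal L}(\nu)$ is the GEL ratio for the hypothesis $\theta_0=\nu$.

\section{Convergence Rates of the Pilot and of the Correction}\label{sec:rates}

\subsection{The pilot}

The first lemma is a sieve minimum distance rate of the kind in \cite{CP12}. We prove it because we need it uniformly. As in \cite{CCLN14}, the restriction $s>a$ makes the linear part of $m$ dominate near $h_0$.

\begin{lemma}\label{lem:pilot}
Let Assumptions \ref{a:id}--\ref{a:link} hold. If $k\to\infty$ and $k^3\log n=o(n_0)$, then
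\[
\|\hat h_k-h_0\|_{-a}=\Op\big(k^{-s-a}+\sqrt{k\log n/n_0}\big).
\]
Under Assumption \ref{a:tune}(i), $\Delta=h_0-\hat h$ satisfies $\|\Delta\|=\tOp(\varepsilon)$, $\|\Delta\|_1=\op(1)$ and $\|\Delta\|_\infty=\tOp(\varepsilon K_0^{1/2})$.
\end{lemma}

\begin{proof}See Appendix \ref{app:rates}.\end{proof}

\subsection{The remainder}

Since $m(h_0)=0$, we have the identity
\begin{equation}\label{eq:R}
-m(\hat h)=\TT_{\hat h}\Delta+R,\qquad R(x)=\int\!\!\int_{\hat h(w)}^{h_0(w)}\{p(y,w,x)-p(\hat h(w),w,x)\}\,dy\,dw.
\end{equation}
Its sieve counterpart is obtained by setting $\beta=\Pi_K\Delta$ and defining $R^*$ through
\begin{equation}\label{eq:Rstar}
-[m(\hat h)]_J=\hat T\beta+R^*.
\end{equation}
Let $\Lambda=\mathrm{diag}(k^a:k\le K)$.

\begin{lemma}\label{lem:lin}
Under Assumptions \ref{a:id}--\ref{a:link} and \ref{a:tune}, $\|(\hat T-T_K)\Lambda\|=\op(1)$ and $\|R^*-[R]_J\|=\op(n^{-1/2})$.
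\end{lemma}

\begin{proof}See Appendix \ref{app:rates}.\end{proof}

The function $R$ can be of order $\varepsilon^2$, which exceeds $n^{-1/2}$ when $s<a+1/2$. The next theorem shows that it can still be estimated with an error of smaller order than $n^{-1/2}$.

\begin{theorem}\label{thm:rem}
Under Assumptions \ref{a:id}--\ref{a:link} and \ref{a:tune}, $\|\hat R_D-R^*\|=\op(n^{-1/2})$.
\end{theorem}

\begin{proof}See Appendix \ref{app:rem}.\end{proof}

The bound is in the Euclidean norm of $\mathbb R^J$. It therefore applies to the direction $\hat\lambda$ however large $\|\hat\lambda\|$ is, which is why singular information needs no separate treatment.

\subsection{Heuristics}

The remainder is nearly a quadratic form in $\beta$. Evaluating that form at a single estimate of $\beta$ would add the variance of the estimate as a bias, so (\ref{eq:rec}) uses two independent estimates. By (\ref{eq:Rstar}), however, an unbiased estimate of $\beta$ requires $R^*$ itself. This leads to a fixed-point problem. Inverting $\hat T$ costs a factor $K^a$ and pairing with $\beta$ gains a factor $\varepsilon$. Each step therefore multiplies the bias by about $K^a\varepsilon$, which tends to zero polynomially.

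Two frequency blocks $2^i$ and $2^j$ contribute at most $2^{-s(i+j)}$ to the quadratic form, up to a constant. Estimating their contribution adds a variance of order $2^{2a(i+j)+\min(i,j)}/n^2$. Cutting along $2^{i+j}=N$ balances the two at $n^{-4s/(4s+4a+1)}$, the rate in Theorem \ref{thm:lower}(1). A square cut would not suffice, because the form is not diagonal and low frequencies interact with high ones.

\section{Asymptotic Distribution Theory}\label{sec:ADT}

\subsection{The estimator and the GEL ratio}

The following is our main result. We write $\chi_1^2(t^2)$ for the chi-square law with one degree of freedom and noncentrality $t^2$.

\begin{theorem}\label{thm:main}
Suppose that $r=2$ and $s>a+1/4$, or that $r=1$ and $s>a+1/2$. Choose $a_n$ and $D$ as in Assumption \ref{a:tune}. Then, along every sequence of laws in $\mathcal P_r$:
\begin{enumerate}
\item $\hat\sigma/\sigma_K\to1$ in probability, and
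\[
\frac{\sqrt n(\hat\theta-\theta_0)}{\sigma_K}=\frac1{\sqrt n}\sum_{i=1}^n\frac{\psi_K(Z_i)}{\sigma_K}+\op(1)\Rightarrow N(0,1).
\]
\item $\hat{\mathcal L}(\theta_0)\Rightarrow\chi_1^2$. More generally, $\hat{\mathcal L}(\theta_0+t\sigma_K/\sqrt n)\Rightarrow\chi_1^2(t^2)$ for each fixed $t$.
\item If the law is fixed and $V_0<\infty$, then $\sqrt n(\hat\theta-\theta_0)\Rightarrow N(0,V_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}See Appendix \ref{app:ADT}.\end{proof}

Inverting $\hat{\mathcal L}$ gives confidence sets whose coverage converges to the nominal level uniformly over $\mathcal P_r$, with no restriction on $V_0$. The laws used to prove Theorem \ref{thm:lower} have uniformly bounded $\sigma_K$, so neither threshold can be lowered by any estimator. For $r=2$, part 3 of that theorem also settles the boundary: in its setting, the expansion in part 1 above is uniformly attainable \emph{if and only if} $s>a+1/4$.

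\begin{remark}[Comparison with the conditions of CPP]\label{rem:compare}
Theorems 6.1 and 6.2 of CPP assume that the estimator lies within $\eta$ of a pseudo-true value in the strong norm. Their Assumption 12 requires $n\delta_n\eta^2\sqrt J\to0$ for a sequence with $\sqrt{J/n}=o(\delta_n)$. Hence $\eta=o(n^{-1/4}J^{-1/2})$. Suppose that the sampling error has its usual order $K^{a+1/2}/\sqrt n$, and that the bias has its worst-case order $K^{-s-a}$ and must be $o(n^{-1/2})$. Since $J\ge K$, these requirements are compatible only if $s>a+2$. For $a=2$, say, this is $s>4$, against $s>2.5$ or $s>2.25$ here. CPP's conditions are high-level and do not mention a link condition or a known ball $\HH$, so the two sets of assumptions are not formally nested. $\triangle$
\end{remark}

\subsection{Unknown degree of ill-posedness}

Set aside two further folds and let $k=\lceil\log n\rceil$. Compute $\hat h_k$ on the first. On the second, compute the $\bar ck\times k$ analogue $\check T$ of $\hat T$, with pilot $\hat h_k$ and bandwidth $k^{-s}$. With $s_{\min}$ denoting the smallest singular value, put
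\[
a_n=-\frac{\log s_{\min}(\check T)}{\log k}-\frac1{\sqrt{\log k}}.
\]
If $r=1$ take $D=0$. If $r=2$ take $D=1+\min\{d\ge0:s-a_n>\frac14+\frac1{4(d+1)}\}$.

\begin{corollary}\label{cor:adapt}
Under the conditions on $(r,s,a)$ in Theorem \ref{thm:main}, these choices are well defined wpa1. The conclusions of that theorem hold for them, with $\sigma_K$ and $\psi_K$ evaluated at the resulting $K$.
\end{corollary}

\begin{proof}See Appendix \ref{app:ADT}.\end{proof}

\section{Conclusion}\label{sec:concl}

The WAD is linear in the NPQIV function, but the curvature of the quantile restriction gives it the smoothness threshold of a quadratic functional. Above $s=a+1/4$, normal and chi-square inference is available uniformly, and it is efficient when the bound is finite. Below that value, a finite bound does not deliver uniform root-$n$ estimation. With one bounded derivative of the density the same division occurs at $s=a+1/2$.

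Several questions remain. We have not matched the lower bounds below the thresholds, nor settled the boundary $s=a+1/2$ for $r=1$. The procedure takes $s$ and $B$ as known. It also uses many folds when $s$ is close to $a+1/4$, and the estimate of $a$ converges slowly, so we make no claim about its behavior in small samples.

\appendix
\begin{center}\huge Appendix\end{center}

We drop superscripts from $q^J$ and $\varphi^K$ when the dimension is clear. We pass from conditional moment bounds to bounds in probability by Markov's inequality without comment. Since $s>3/2$, the functions in $\HH$ and their derivatives are uniformly bounded.

\section{Proofs for Section \ref{sec:bounds}}\label{app:bounds}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:sigma}}]
Let $\Lambda=\mathrm{diag}(k^a:k\le K)$ and
\[
S=T_K\Lambda,\qquad l=\Lambda L^K,\qquad G=\tau(1-\tau)E[qq^\top],\qquad c=E[\mu h_0'\rho_0q].
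\]
By Assumptions \ref{a:dens} and \ref{a:link}, the eigenvalues of $G$ and the singular values of $S$ are bounded and bounded away from zero, and $\|c\|\precsim1$. The variance to be minimized is $\Var(\mu h_0')-2\lambda^\top c+\lambda^\top G\lambda$, and the constraint is $S^\top\lambda=l$. Hence
\begin{equation}\label{eq:lambda}
\lambda_K=G^{-1}\big\{c+S(S^\top G^{-1}S)^{-1}(l-S^\top G^{-1}c)\big\}.
\end{equation}
This gives $\|\lambda_K\|\precsim1+\|l\|$, and the constraint gives $\|l\|\precsim\|\lambda_K\|$. By the triangle inequality $|\sigma_K-(\lambda_K^\top G\lambda_K)^{1/2}|\precsim1$, and $\sigma_K^2\ge C_0^{-1}$ by Assumption \ref{a:fun}(i). The first claim follows.

Now fix the law. Along a subsequence on which $\sigma_K$ is bounded, the functions $\lambda_K^\top q$ have a weak limit point in $L^2$, which satisfies all the constraints in $V_0$. The variance is convex and continuous in $\lambda$, hence weakly lower semicontinuous. So $\liminf\sigma_K^2\ge V_0$. Conversely, let $\lambda\in L^2$ satisfy all the constraints. Then
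\[
\|l-S^\top[\lambda]_J\|=\sup_{f\in\HH_K,\ \|f\|_{-a}=1}\langle\lambda-q^\top[\lambda]_J,\TT f\rangle\le C_0\|\lambda-q^\top[\lambda]_J\|\to0.
\]
The vector $[\lambda]_J+S(S^\top S)^{-1}(l-S^\top[\lambda]_J)$ is feasible at level $K$, and the associated function tends to $\lambda$ in $L^2$. So $\limsup\sigma_K^2\le V_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
Fix an even integer $M$. We take $M=2$ for parts 1 and 3, and $M$ large for part 2. Choose $j$ and $t$ with
\[
2^j\asymp n^{1/(2s+2a+1-1/M)},\qquad t=c_*2^{-js},
\]
where $c_*>0$ is a small constant. Throughout, $n$ is large.

\textsc{Step 1 (the laws).} Let $\alpha_1=1$ and $\alpha_k=c_0k^{-a}$ for $k\ge2$, and put $A(w,x)=\sum_k\alpha_k\varphi_k(w)\varphi_k(x)$. Summing over dyadic blocks gives $|A-1|\precsim c_0\sum_i2^{i(1-a)}$, so $1/2\le A\le3/2$ for small $c_0$. Thus $A$ is a density with uniform marginals. We also write $A$ for the integral operator with this kernel.

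Let $h_*(w)=c_1w$, with $c_1>0$ and $\|h_*\|_s\le B/2$. Choose $C_1>\sup_{h\in\HH}\|h-h_*\|_\infty$, and $g\in C_c^\infty(\mathbb R)$ with $g=1$ on $[-C_1,C_1]$. Let $\Phi$ be a distribution function with a positive density, bounded derivatives of all orders, and $\Phi(u)=\tau+u$ near $0$.

We need a smooth bijection $\Xi$ of $\mathbb R$ with $1/2\le\Xi'\le2$ and, for some $c_M>0$,
\[
\Xi(u)=u+c_Mt^{2-M}u^M\quad\text{for }|u|\le t.
\]
For $M=2$, take a fixed $\Xi$ that equals $u+u^2$ near $0$ and $u$ outside a compact set. For $M>2$, take $\Xi(u)=u+t^2\chi(u/t)$, where $\chi\in C_c^\infty$, $\chi(z)=c_Mz^M$ on $[-1,1]$, and $|\chi'|,|\chi''|\le1$. Put $F=\Phi\circ\Xi^{-1}$. Uniformly in $n$ and $M$, $F'$ and $F''$ are bounded and $F'$ is bounded below on compact sets. For $M=2$ all derivatives of $F$ are bounded.

Pick an interval inside $(0,1)$ on which $\mu'$ is bounded away from zero. Let $\Psi$ be the mother wavelet, scaled to have $\|\Psi\|_\infty=1$. Let $\Psi_k=\Psi(2^j\cdot-k)$, $k\in\mathcal K$, be $\asymp2^j$ translates with disjoint supports in that interval. Each $\Psi_k$ is an eigenfunction of $A$ with eigenvalue $\asymp2^{-ja}$. For $\omega\in[-1,1]^{\mathcal K}$ put $u_\omega=t\sum_k\omega_k\Psi_k$. Under $\PP_\omega$, let $Y=h_*(W)+U$, where $(U,W,X)$ has density
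\[
F'(y)A(w,x)-g'(y)(Au_\omega)(x).
\]
This is positive because $\|Au_\omega\|_\infty\le t\to0$. Since $\int g'=0$, the density of $(W,X)$ is $A$ for every $\omega$. For $h\in\HH$ we have $g(h-h_*)=1$, so
\begin{equation}\label{eq:momega}
m(h)=A[F(h-h_*)-\tau-u_\omega].
\end{equation}
This vanishes at $h_\omega=h_*+\Xi(u_\omega)$. We write $\PP_*$ for the law with $\omega=0$, and $E_*$ for its expectation.

\textsc{Step 2 (membership).} The functions $\Xi(u_\omega)$ and $\Xi'(u_\omega)-1$ are sums of disjointly supported bumps whose derivatives of order $i\le\bar s$ are $O(t2^{ji})$. Interpolation between Sobolev norms gives
\[
\|\Xi(u_\omega)\|_s\precsim c_*,\qquad\|\Xi'(u_\omega)-1\|_a\precsim2^{j(a-s)}\to0.
\]
So $h_\omega\in\HH$ for small $c_*$. Assumption \ref{a:dens} holds with $r=1$, and with $r=2$ if $M=2$.

For Assumption \ref{a:id}, let $v$ be the function in brackets in (\ref{eq:momega}). Then $|h-h_\omega|\precsim|v|$ and $\|v\|_1\precsim1$. If $\|[Av]_J\|\le1/J$, then $\|v\|\precsim\min_{k\le J}\{1/(J\alpha_k)+1/k\}$. This bound tends to zero and provides $\iota_J$.

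For Assumption \ref{a:link}, note that $\TT f=A[f/\Xi'(u_\omega)]$. The product inequality for $\|\cdot\|_a$ and a Neumann series give $\|1/\Xi'(u_\omega)-1\|_a\to0$. By duality, multiplication by $1/\Xi'(u_\omega)-1$ has norm $o(1)$ for $\|\cdot\|_{-a}$ as well. Hence, uniformly in $\omega$,
\begin{equation}\label{eq:TA}
\|\TT f-Af\|\le o(1)\|f\|_{-a}.
\end{equation}
The assumption holds for $A$, so it holds for $\TT$.

For Assumption \ref{a:fun}(i), the infimum over $\lambda$ equals $\Var(\mu h_\omega')-E[(E[\mu h_\omega'\rho_0\mid X])^2]/(\tau(1-\tau))$. Here $h_\omega'\to c_1$ uniformly, and
\begin{equation}\label{eq:endog}
E[\rho_0\mid W,X]=u_\omega(W)-(Au_\omega)(X)/A(W,X)=O(t).
\end{equation}
So the infimum tends to $c_1^2\Var(\mu(W))>0$. Finally $L[f]=-\langle\mu',f\rangle$, so $\sum_kk^{2a}L_k^2=\|\mu'\|_a^2<\infty$. This gives Assumption \ref{a:fun}(ii) and, by Lemma \ref{lem:sigma}, a common bound on $\sigma_K$ and $V_0$. The resulting $C_0$, $(\iota_J)$ and $\bar V$ do not depend on $M$.

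\textsc{Step 3 (separation).} We use laws $\pi_0,\pi_1$ on $[-1,1]$ with $\pi_0(\{0\})\ge1/2$, equal moments of orders below $M$, and different moments of order $M$. For $M=2$, let $\pi_0$ be the point mass at $0$ and $\pi_1$ uniform on $\{-1,1\}$. For $M>2$, put mass $2^{-M}\binom Mi$ at $i/M$, for even $i$ in $\pi_0$ and odd $i$ in $\pi_1$, and add mass $1/2$ at $0$ to both. The moment properties hold because an $M$th difference annihilates exactly the polynomials of degree below $M$. Under prior $e\in\{0,1\}$, the $\omega_k$ are i.i.d.\ with law $\pi_e$. Now
\[
\theta_0(\PP_\omega)=L[h_*]-t\sum_k\omega_k\langle\mu',\Psi_k\rangle-c_Mt^2\sum_k\omega_k^M\langle\mu',\Psi_k^M\rangle.
\]
The numbers $\langle\mu',\Psi_k^M\rangle$ have a common sign and are of order $2^{-j}$. So the two prior means of $\theta_0$ differ by an amount $\asymp t^2$. Also $\sum_k\langle\mu',\Psi_k\rangle^2\precsim2^{-j-2js}\|\mu'\|_s^2$, so both prior variances are $O(2^{-j}t^4)=o(t^4)$.

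\textsc{Step 4 (closeness).} We have $d\PP_\omega/d\PP_*=1+\sum_k\omega_k\zeta_k$, where
\[
\zeta_k=-\frac{t\,g'(U)(A\Psi_k)(X)}{F'(U)A(W,X)}.
\]
The variable $\zeta_k$ vanishes unless $X$ is in the support of $\Psi_k$, and $E_*[\zeta_k\mid X]=0$. Moreover
\[
z:=n\max_kE_*[\zeta_k^2]\precsim nt^22^{-j(2a+1)}\asymp c_*^22^{-j/M}.
\]
The supports are disjoint, so the likelihood ratio of the $n$-sample mixture under prior $e$ is $\prod_k\ell_{e,k}$, with $\ell_{e,k}=\int\prod_{i=1}^n(1+\omega\zeta_k(Z_i))\,\pi_e(d\omega)$. Given $X_1,\dots,X_n$, the factors depend on disjoint groups of independent observations and have mean one. The squared Hellinger distance is subadditive over products, and $\ell_{0,k}\ge1/2$. The squared Hellinger distance between the two mixtures is therefore at most
\[
\sum_kE_*\big(\ell_{1,k}^{1/2}-\ell_{0,k}^{1/2}\big)^2\le2\sum_kE_*(\ell_{1,k}-\ell_{0,k})^2\le8|\mathcal K|\sum_{i\ge M}\frac{z^i}{i!}\precsim c_*^{2M}.
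\]
For the second inequality, expand the product over subsets of $\{1,\dots,n\}$. The terms are orthogonal, and those with fewer than $M$ factors cancel. For small $c_*$ the total variation distance between the mixtures is thus at most $1/4$.

\textsc{Step 5 (parts 1 and 2).} Given $\tilde\theta$, select the prior whose mean of $\theta_0$ is closer to $\tilde\theta$. By Step 4 the two error probabilities of this test sum to at least $3/4$. By Step 3 and Chebyshev's inequality, an error implies $|\tilde\theta-\theta_0|\ge c't^2$ for a constant $c'>0$, outside an event of probability $o(1)$. So $\sup_\omega\PP_\omega(|\tilde\theta-\theta_0|\ge c't^2)\ge3/8-o(1)$. Since $t^2\asymp n^{-2s/(2s+2a+1-1/M)}$, the choice $M=2$ gives part 1, and a large $M$ gives part 2.

\textsc{Step 6 (part 3).} Let $M=2$. Write $\psi_\omega$ and $\psi_*$ for $\psi_K$ under $\PP_\omega$ and $\PP_*$. In (\ref{eq:lambda}), $G$ and $l$ are the same under these laws, while $S$ and $c$ differ by $o(1)$, by (\ref{eq:TA}) and (\ref{eq:endog}). So the two vectors $\lambda_K$ are bounded and differ by $o(1)$. Also $h_\omega-h_*$ and its derivative tend to zero uniformly, and the densities are bounded. Hence $E_\omega[(\psi_\omega-\psi_*)^2]\to0$ uniformly in $\omega$. We have $u_\omega\in\HH_K$, and $m(h_*)=-Au_\omega$ under $\PP_\omega$. The constraint on $\lambda_K$ under $\PP_*$, where $\TT=A$, therefore gives $E_\omega[\psi_*]=L[u_\omega]$.

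Suppose that $\tilde\theta$ has the stated expansion. The statistic $\tilde\theta-\theta_0(\PP_*)-n^{-1}\sum_i\psi_*(Z_i)$ is then $\op(n^{-1/2})$ under $\PP_*$. Under $\PP_\omega$ it equals
\[
\theta_0(\PP_\omega)-\theta_0(\PP_*)-L[u_\omega]+\op(n^{-1/2})=L[u_\omega^2]+\op(n^{-1/2}).
\]
For $\omega\in\{-1,1\}^{\mathcal K}$ we have $|L[u_\omega^2]|\asymp t^2\succsim n^{-1/2}$, since $s\le a+1/4$. This gives a consistent test between the two mixtures, contrary to Step 4.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:severe}}]
Repeat Step 1 with $M=2$ and $\alpha_k=c_0\exp(-k^\varsigma)$ for $k\ge2$, and with the least $j$ such that $2^{j\varsigma}\ge\log n$. Let $\PP_n=\PP_\omega$ with all $\omega_k=1$. Step 2 verifies the three assumptions as before. The operator $\TT$ is $A$ composed with multiplication by a function with values in $[1/2,2]$, which gives its singular values. The linear function $\mu'$ is a finite combination of the $\varphi_k$. So $\lambda=-A^{-1}\mu'\in L^2$ is feasible under $\PP_*$, and $V_0(\PP_*)<\infty$. Since $\langle\mu',\Psi_k\rangle=0$, the two values of $\theta_0$ differ by $\asymp t^2\asymp(\log n)^{-2s/\varsigma}$. Finally $|d\PP_n/d\PP_*-1|\precsim1/n$, so the chi-square divergence is $O(n^{-2})$ and the product measures merge.
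\end{proof}

\section{Proofs of the Lemmas in Section \ref{sec:rates}}\label{app:rates}

Assumption \ref{a:dens} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:basic}
\|m(h)-\TT[h-h_0]\|\precsim\|h-h_0\|^2,\qquad\|\TT_h-\TT\|\precsim\|h-h_0\|,\qquad\|R\|\precsim\|\Delta\|^2.
\end{equation}
The next lemma collects the comparisons of rates that we use.

\begin{lemma}\label{lem:arith}
Let $\kappa=K^a\varepsilon$. Under Assumption \ref{a:tune}, $K^{-s-a}=o(n^{-1/2})$, and:
\begin{enumerate}
\item[(a)] $\kappa\ll1$ and $\kappa^D\varepsilon^2\ll n^{-1/2}$;
\item[(b)] each of $\varepsilon K^{-s}$, $b\varepsilon^2$, $\varepsilon^3K_0^{1/2}$, $\varepsilon^{1+r}$ and $N^{-s}$ is $\ll n^{-1/2}$;
\item[(c)] each of $K^{2a+1}/\varepsilon$, $K^{2a+3}$, $K^3/b^5$ and $N^{2a+1/2}$ is $\ll n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $(a-a_n)\log n\to\infty$. Up to factors $n^{o(1)}$,
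\[
n=K_0^{2s+2a+1}=K^{2s+2a}=N^{s+a+1/4},\qquad K^a=K_0^{a+a/(2s+2a)},\qquad\sqrt n\,\varepsilon^2=K_0^{1/2-(s-a)}.
\]
Since $a/(2s+2a)<1/4$, we get $\kappa\ll K_0^{1/4-(s-a)}\ll1$. Assumption \ref{a:tune}(ii) says that $D/4+1/2-(D+1)(s-a)<0$, which completes (a).

For (b), $\varepsilon K^{-s}=\kappa K^{-s-a}$. The claims for $b\varepsilon^2$ and $N^{-s}$ are each equivalent to $s>a+1/4$. Next, $\varepsilon^3\le\varepsilon^3K_0^{1/2}\le b\varepsilon^2$. If $r=1$ then $D=0$, and (a) covers $\varepsilon^2$.

For (c), use $1/\varepsilon\le K^s$, $1/b\le K^{1/4}$, $s>a\ge3/2$ and $s>a+1/4$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:pilot}}]
In this proof $J=\bar ck$ and $\delta=k^{-s-a}+\sqrt{k\log n/n_0}$. We first show that
\begin{equation}\label{eq:ep}
E\sup_{h\in\HH_k}\big\|\hat E_1[q\rho(Z,h)]-[m(h)]_J\big\|\precsim\sqrt{k\log n/n_0}.
\end{equation}
Symmetrize with Rademacher signs and condition on the data. The sets $\{y\le h(w)\}$, $h\in\HH_k$, have VC dimension at most $k+1$. So the vector of residuals takes at most $(n_0+1)^{k+1}$ values. The Euclidean norm is at most twice the maximum over a $1/2$-net of the sphere, which has at most $5^J$ points. Each of the resulting Rademacher averages is sub-Gaussian with variance proxy $\|\hat E_1[qq^\top]\|/n_0$. Also $E\|\hat E_1[qq^\top]\|\precsim1+J/\sqrt{n_0}\precsim1$, by a Frobenius norm bound on the centered matrix. The maximal inequality for sub-Gaussian variables gives (\ref{eq:ep}).

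We have $\Pi_kh_0\in\HH\cap\HH_k$. By (\ref{eq:basic}) and Assumption \ref{a:link}, $\|m(\Pi_kh_0)\|\precsim k^{-s-a}+k^{-2s}\precsim\delta$. The definition of $\hat h_k$ and (\ref{eq:ep}) then give $\|[m(\hat h_k)]_J\|=\Op(\delta)=\op(1/J)$. By Assumption \ref{a:id}, $f=\hat h_k-h_0$ satisfies $\|f\|=\op(1)$. As $\|f\|_s\le2B$ and $s>a$, interpolation gives $\|f\|_a=\op(1)$.

Note that $\|f-\Pi_kf\|_{-a}\le Bk^{-s-a}$. Using both parts of Assumption \ref{a:link}, and then (\ref{eq:basic}),
\[
\|f\|_{-a}\precsim\|[\TT f]_J\|+k^{-s-a}\precsim\Op(\delta)+\|f\|^2\le\Op(\delta)+\|f\|_a\|f\|_{-a}.
\]
The last term can be absorbed on the left wpa1, which proves the first claim. For $k=K_0$ we have $\delta=K_0^{-s-a}n^{o(1)}$. Interpolation gives $\|\Delta\|_t=\tOp(K_0^{t-s})$ for $t=0,1$, and $\|\Delta\|_\infty^2\precsim\|\Delta\|\|\Delta\|_1$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:lin}}]
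Condition on the first fold and let $\bar T$ be the mean of $\hat T$. It is the $J\times K$ matrix of the operator with kernel $(2\varepsilon)^{-1}\int_{-\varepsilon}^\varepsilon p(\hat h(w)+y,w,x)\,dy$. This kernel is uniformly within $O(\varepsilon^r)$ of the kernel of $\TT_{\hat h}$. With (\ref{eq:basic}), $K^a\|\bar T-T_K\|=\tOp(\kappa)=\op(1)$.

We use the matrix Bernstein inequality \citep[Theorem 6.1.1]{T15}. For independent centered $J\times K$ matrices $M_i$ with $\|M_i\|\le u$, and with $v=\max\{\|\sum_iEM_iM_i^\top\|,\|\sum_iEM_i^\top M_i\|\}$, it states that $E\|\sum_iM_i\|\le\sqrt{2v\log(J+K)}+u\log(J+K)/3$. For the summands of $\hat T-\bar T$, both $u$ and $v$ are $O(K/(n_0\varepsilon))$, because $p$ is bounded and the bases are orthonormal. So $K^a\|\hat T-\bar T\|=\op(1)$ by Lemma \ref{lem:arith}(c). This proves the first claim.

By (\ref{eq:R}) and (\ref{eq:Rstar}),
\[
R^*-[R]_J=[\TT_{\hat h}(\Delta-\beta)]_J+([\TT_{\hat h}\beta]_J-\bar T\beta)+(\bar T-\hat T)\beta.
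\]
Since $\hat h\in\HH_K$, we have $\Delta-\beta=h_0-\Pi_Kh_0$. By Assumption \ref{a:link} and (\ref{eq:basic}), the first term has norm $\precsim K^{-s-a}+\|\Delta\|K^{-s}$. The second has norm $\precsim\varepsilon^r\|\Delta\|$. The vector $\beta$ depends only on the first fold. So the third term has conditional mean square $\precsim J\|\beta\|^2/(n_0\varepsilon)=\tOp(K\varepsilon/n)$, and $K\varepsilon\le\kappa$. By Lemma \ref{lem:arith}, all three terms are $\op(n^{-1/2})$.
\end{proof}

\section{Proof of Theorem \ref{thm:rem}}\label{app:rem}

By Lemma \ref{lem:lin} and (\ref{eq:basic}),
\begin{equation}\label{eq:e0}
\|R^*\|=\tOp(\varepsilon^2)+\op(n^{-1/2}).
\end{equation}
If $D=0$, the theorem follows from Lemma \ref{lem:arith}(a). Let $D\ge1$, so that $r=2$.

\textsc{Step 1 (the second derivative).} Let $Q(f,g)(x)=\frac12\int\partial_yp(\hat h(w),w,x)f(w)g(w)\,dw$. Given the first fold, the mean of $\hat Q(f,g)$ is $\bar Q(f,g)=[\int\bar p(w,\cdot)f(w)g(w)\,dw]_J$, where
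\[
\bar p(w,x)=\frac1{2b^2}\int_0^b\{p(\hat h(w)+y,w,x)-p(\hat h(w)-y,w,x)\}\,dy=\tfrac12\partial_yp(\hat h(w),w,x)+O(b)
\]
uniformly. Bessel's inequality for the system $\{\varphi_l(w)q_j(x)\}$ gives $\sum_{l\le K}\|\bar Q(f,\varphi_l)\|^2\precsim\|f\|^2$. The conditional mean of $\sum_{k,l\le K}\|(\hat Q-\bar Q)(\varphi_k,\varphi_l)\|^2$ is at most
\[
\frac{E[\|q\|^2\|\varphi\|^41\{|\hat U|\le b\}\mid\hat h]}{4n_0b^4}\precsim\frac{K^3}{n_0b^3}\ll b^2.
\]
Hence, wpa1 and simultaneously for all $f,g\in\HH_K$,
\begin{equation}\label{eq:Q}
\|\hat Q(f,g)-[Q(f,g)]_J\|\precsim b\|f\|\|g\|,\qquad\sum_{l\le K}\|\hat Q(f,\varphi_l)\|^2\precsim\|f\|^2.
\end{equation}
By Lemma \ref{lem:lin} and Assumption \ref{a:link}, wpa1 the singular values of $\hat T\Lambda$ are bounded away from zero, so that
\begin{equation}\label{eq:Tplus}
\|\Lambda^{-1}\hat T^+\|=\|(\hat T\Lambda)^+\|\precsim1.
\end{equation}
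From now on we work on the event where (\ref{eq:Q}) and (\ref{eq:Tplus}) hold. It depends only on the first two folds, and $\bar E$ denotes expectation given these folds.

\textsc{Step 2 (two bounds for $\hat Q_N$).} The form $\hat Q_N$ is symmetric. For all $l$ in a given dyadic block, $\hat Q_N(f,\varphi_l)=\hat Q(\tilde f,\varphi_l)$ with the same orthogonal projection $\tilde f$ of $f$. There are $O(\log n)$ blocks, so (\ref{eq:Q}) gives
\begin{equation}\label{eq:QN1}
\sum_{l\le K}\|\hat Q_N(f,\varphi_l)\|^2\precsim\|f\|^2\log n,\qquad\|\hat Q_N(f,g)\|\precsim\|f\|\|g\|\sqrt{\log n}.
\end{equation}
By (\ref{eq:Q}) and symmetry, the sum of $\|\hat Q(\varphi_k,\varphi_l)\|^2$ over $k$ in block $i$ and $l$ in block $j$ is $\precsim2^{\min(i,j)}$. Therefore
\begin{equation}\label{eq:QN2}
\sum_{k,l\le K}(kl)^{2a}\|\hat Q_N(\varphi_k,\varphi_l)\|^2\precsim\sum_{i:\,2^i\le\sqrt N}2^i\sum_{j:\,2^{i+j}\le N}2^{2a(i+j)}\precsim N^{2a+1/2}.
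\end{equation}

\textsc{Step 3 (an approximate fixed point).} We have $\|P_i\beta\|\le2B2^{-is}$ and $\|\Delta-\beta\|\le BK^{-s}$. With (\ref{eq:Q}), Lemma \ref{lem:pilot} and Taylor's formula,
\begin{align*}
\|\hat Q_N(\beta,\beta)-\hat Q(\beta,\beta)\|&\precsim\sum_{2^{i+j}>N}2^{-s(i+j)}\precsim N^{-s}\log n,\\
\|\hat Q(\beta,\beta)-[Q(\beta,\beta)]_J\|&=\tOp(b\varepsilon^2),\\
\|Q(\beta,\beta)-Q(\Delta,\Delta)\|&\precsim\|\Delta-\beta\|\|\Delta+\beta\|=\tOp(\varepsilon K^{-s}),\\
\|Q(\Delta,\Delta)-R\|&\precsim\|\Delta\|_\infty\|\Delta\|^2=\tOp(\varepsilon^3K_0^{1/2}).
\end{align*}
Lemmas \ref{lem:arith}(b) and \ref{lem:lin} now give
\begin{equation}\label{eq:fix}
\|\hat Q_N(\beta,\beta)-R^*\|=\op(n^{-1/2}).
\end{equation}

\textsc{Step 4 (iteration).} Let $e_d=\|\bar E\hat R_d-R^*\|$ and $v_d=\bar E\|\hat R_d-\bar E\hat R_d\|^2$. We show by induction that
\begin{equation}\label{eq:ind}
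e_d=\tOp(\kappa^d\varepsilon^2)+\op(n^{-1/2}),\qquad v_d=\op(n^{-1}).
\end{equation}
For $d=0$ this is (\ref{eq:e0}). Assume it for $d$. By (\ref{eq:Rstar}), $\beta=-\hat T^+([m(\hat h)]_J+R^*)$. So in (\ref{eq:rec}),
\[
\xi^{(i)}=\beta+\delta+\eta^{(i)},\qquad\delta=-\hat T^+(\bar E\hat R_d-R^*),
\]
where $\eta^{(1)},\eta^{(2)}$ are conditionally independent and centered. The conditional covariance matrix of $\hat m^{(i)}$ has norm $\precsim1/n_0$. By (\ref{eq:Tplus}),
\[
\|\delta\|\precsim K^ae_d,\qquad\|\Cov(\Lambda^{-1}\eta^{(i)})\|\precsim\bar v:=n_0^{-1}+v_d=\tOp(n^{-1}),
\]
with the covariance taken under $\bar E$. Since $K^a\varepsilon^2=\kappa\varepsilon$ and $K^an^{-1/2}=K^{-s}n^{o(1)}\le\varepsilon n^{o(1)}$, we have $\|\beta\|+\|\delta\|=\tOp(\varepsilon)$.

By independence, $\bar E\hat R_{d+1}=\hat Q_N(\beta+\delta,\beta+\delta)$. So (\ref{eq:fix}) and (\ref{eq:QN1}) give
\[
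e_{d+1}\le\op(n^{-1/2})+\|\hat Q_N(2\beta+\delta,\delta)\|\le\op(n^{-1/2})+\tOp(\kappa)\,e_d.
\]
As $\kappa\ll1$, this is the first half of (\ref{eq:ind}) for $d+1$. Next,
\[
\hat R_{d+1}-\bar E\hat R_{d+1}=\hat Q_N(\beta+\delta,\eta^{(1)}+\eta^{(2)})+\hat Q_N(\eta^{(1)},\eta^{(2)}).
\]
Let $\|\cdot\|_F$ be the Frobenius norm. For a matrix $M$ and independent centered vectors $z_1,z_2$ whose covariance matrices have norm at most $v$, we have $E\|Mz_1\|^2\le v\|M\|_F^2$ and $E(z_1^\top Mz_2)^2\le v^2\|M\|_F^2$. Apply the first inequality with (\ref{eq:QN1}). Apply the second to each coordinate of the last term, with $z_i=\Lambda^{-1}\eta^{(i)}$, and use (\ref{eq:QN2}). This yields
\[
v_{d+1}\precsim K^{2a}\bar v\,\|\beta+\delta\|^2\log n+\bar v^2N^{2a+1/2}=\tOp(\kappa^2/n)+\tOp(N^{2a+1/2}/n^2)=\op(n^{-1}).
\]
So (\ref{eq:ind}) holds for $d=D$, and Lemma \ref{lem:arith}(a) gives $\bar E\|\hat R_D-R^*\|^2=e_D^2+v_D=\op(n^{-1})$. $\square$

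\section{Proofs for Section \ref{sec:ADT}}\label{app:ADT}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
\textsc{Step 1 (the weights).} The vector $\hat\lambda$ is given by (\ref{eq:lambda}) with $(\hat G,\hat T\Lambda,\hat c,\Lambda\hat L)$ in place of $(G,S,c,l)$. Lemma \ref{lem:lin} gives $\|\hat T\Lambda-S\|=\op(1)$. Second moment bounds give $\|\hat G-G\|=\Op(J/\sqrt{n_0})=\op(1)$ and
\[
E\|\Lambda\hat L-l\|^2\precsim n_0^{-1}\sum_{k\le K}k^{2a}\|\varphi_k'\|^2\precsim K^{2a+3}/n_0\to0.
\]
Since $p$ is bounded, for any $\lambda\in L^2$ and an observation $Z$ independent of $\hat h$,
\begin{equation}\label{eq:rho}
E[\lambda(X)^2\{\rho(Z,\hat h)-\rho_0\}^2\mid\hat h]\le C_0\|\lambda\|^2\|\Delta\|.
\end{equation}
Also $\|E[qV]\|\precsim(E[V^2])^{1/2}$ for any random variable $V$. So $\|\hat c-c\|=\Op(\sqrt{J/n_0}+\|\Delta'\|+\|\Delta\|^{1/2})=\op(1)$.

Formula (\ref{eq:lambda}) is linear in $(c,l)$. Its coefficient matrices are bounded and Lipschitz in $(G,S)$, in operator norm, as long as the singular values of $G$ and $S$ stay in a compact subset of $(0,\infty)$. With Lemma \ref{lem:sigma},
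\begin{equation}\label{eq:lamhat}
\|\hat\lambda-\lambda_K\|=\op(1+\|l\|)=\op(\sigma_K),\qquad\|\hat\lambda\|=\Op(\sigma_K).
\end{equation}

\textsc{Step 2 (the bias).} Let $\tilde E$ denote expectation given all the folds. By (\ref{eq:Rstar}) and $\hat T^\top\hat\lambda=\hat L$,
\[
\tilde E\hat\psi=L[\hat h]-\hat\lambda^\top([m(\hat h)]_J+\hat R_D)=L[\hat h]+\hat L^\top\beta-\hat\lambda^\top(\hat R_D-R^*).
\]
Since $h_0=\hat h+\beta+(h_0-\Pi_Kh_0)$, it follows that
\[
\tilde E\hat\psi-\theta_0=(\hat L-L^K)^\top\beta-L[h_0-\Pi_Kh_0]-\hat\lambda^\top(\hat R_D-R^*).
\]
Given the first fold, the first term is centered, with variance $\precsim\|\beta\|_1^2/n_0=\tOp(K_0^{2-2s}/n)=\op(n^{-1})$. By Cauchy--Schwarz, Assumption \ref{a:fun}(ii) and Lemma \ref{lem:sigma}, the second term is $O(K^{-s-a}\sigma_K)$. The third is $\op(\sigma_K/\sqrt n)$ by Theorem \ref{thm:rem} and (\ref{eq:lamhat}). Hence $\tilde E\hat\psi-\theta_0=\op(\sigma_K/\sqrt n)$.

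\textsc{Step 3 (the expansion).} Let
\[
\phi=\hat\psi-\theta_0-\psi_K=-\mu\Delta'-(\hat\lambda-\lambda_K)^\top q\,\rho(Z,\hat h)-\lambda_K^\top q\,\{\rho(Z,\hat h)-\rho_0\}-\hat\lambda^\top\hat R_D.
\]
The last term is constant given the folds. By (\ref{eq:rho}) and (\ref{eq:lamhat}), the conditional variance of $\phi$ is
\[
\precsim\|\Delta'\|^2+\|\hat\lambda-\lambda_K\|^2+\|\lambda_K\|^2\|\Delta\|=\op(\sigma_K^2).
\]
With Step 2, this gives $\hat E_I[\phi]=\op(\sigma_K/\sqrt n)$ and $\hat E_I[\phi^2]=\op(\sigma_K^2)$. The difference between $\hat E_I[\psi_K]$ and the full sample mean of $\psi_K$ has variance $\sigma_K^2(1/|I|-1/n)=o(\sigma_K^2/n)$. This proves the expansion in part 1.

By Lemma \ref{lem:sigma}, $|\psi_K|/\sigma_K\precsim\sqrt K=o(\sqrt n)$. So Lindeberg's condition holds, and $\hat E_I[\psi_K^2]/\sigma_K^2$ has mean one and variance $O(K/n)$. The rest of part 1 follows. Part 3 follows from part 1 and Lemma \ref{lem:sigma}.

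\textsc{Step 4 (the GEL ratio).} Let $\nu=\theta_0+t\sigma_K/\sqrt n$, $z_i=(\hat\psi(Z_i)-\nu)/(\sigma_K\sqrt{|I|})$ and $S_n=\sum_{i\in I}z_i$. By Step 3, $S_n\Rightarrow N(-t,1)$ and $\sum_iz_i^2\to1$ in probability. By (\ref{eq:lamhat}) and $\|\hat R_D\|=\op(1)$, we have $\max_i|z_i|=\Op(\sqrt{K/n})=\op(1)$. Taylor's formula gives, uniformly for $x$ in compact sets,
\[
\sum_{i\in I}\{\varrho(xz_i)-\varrho(0)\}=-xS_n-x^2/2+\op(1).
\]
The left side is concave, vanishes at $x=0$, and is negative wpa1 at $x=\pm(2|S_n|+1)$. Its supremum is therefore attained between these two points, and it equals $S_n^2/2+\op(1)$. Thus $\hat{\mathcal L}(\nu)=S_n^2+\op(1)\Rightarrow\chi_1^2(t^2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:adapt}}]
For $k=\lceil\log n\rceil$, Lemma \ref{lem:pilot} and interpolation give $\|\hat h_k-h_0\|=\Op(k^{-s})$. The bounds in the first two paragraphs of the proof of Lemma \ref{lem:lin} then give $\|\check T-T_k\|=\Op(k^{-s})=\op(k^{-a})$. By Assumption \ref{a:link}, $s_{\min}(T_k)\asymp k^{-a}$. Hence, wpa1,
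\[
\tfrac12(\log k)^{-1/2}\le a-a_n\le2(\log k)^{-1/2}.
\]
Every deterministic sequence in this range satisfies Assumption \ref{a:tune}(i). If $r=2$, let $D^*$ be the least $D$ that satisfies Assumption \ref{a:tune}(ii). The bound in that assumption is strictly decreasing in $D$, so wpa1 the selected value is $D^*$ or $D^*+1$, and both are admissible.

The proof of Theorem \ref{thm:main} used the size of the main sample only through $|I|/n\to1$. It applies to every sequence of laws and every such deterministic sequence of tuning values, so its conclusions hold uniformly over both. Conditioning on the two extra folds and integrating proves the claim.
\end{proof}

\end{document}
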